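\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Proof}{\noindent{\bf\underline{Proof} : }}
\newcommand{\EProof}{\hfill$\Box$\medskip}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1.}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]

\title{Stochastic Cahn-Hilliard equation with logarithmic nonlinearity and two reflections in any dimension}
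\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{R\'esum\'e}
Nous r\'esolvons trajectoire par trajectoire l'\'equation de Cahn-Hilliard stochastique \`a non-lin\'earit\'e logarithmique, r\'efl\'echie en $\pm1$, en toute dimension, d\`es que la convolution stochastique est continue. Pour un bruit diagonal sur le cube, cette condition est aussi n\'ecessaire. Nous obtenons une vitesse de convergence des approximations polynomiales et, pour des bruits assez riches, la non-nullit\'e des deux mesures de r\'eflexion et le m\'elange exponentiel.

\section*{Abstract}
We solve the stochastic Cahn-Hilliard equation with logarithmic nonlinearity and reflections at $\pm1$ path by path, in any dimension, for every additive noise whose stochastic convolution is continuous. No gradient structure is used. For diagonal Gaussian noises on the cube this condition is also necessary. Thus, with space-time white noise, the equation has a solution if and only if $d\le3$. For H\"older continuous convolutions, the polynomial approximations converge almost surely at rate $(\log n/n)^{1/2}$. Under nondegeneracy assumptions, we prove that both reflection measures are nonzero and that the solution is exponentially mixing.

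\section*{Introduction and main results}

When a binary alloy is quenched, its two components separate. In the model of Cahn and Hilliard \cite{CH}, to which Cook \cite{Cook} added thermal noise, the composition $u\in[-1,1]$ is driven by a logarithmic free energy. Two nonnegative measures $\eta_\pm$ are introduced to keep $u$ in this interval, and the equation reads
\begin{equation}\label{eq:main}
\partial_tu=-\Delta\big(\Delta u-\beta(u)+\lambda u-\eta_++\eta_-\big)+B\dot W,\qquad \beta(r)=\ln\frac{1+r}{1-r}.
\end{equation}
It is posed on a bounded domain $D\subset\R^d$ with Neumann boundary conditions. Here $\lambda\in\R$, the noise has zero space average, and $\eta_\pm$ acts only where $u=\pm1$.

For second order equations, Nualart and Pardoux \cite{NP} reduced reflection to a deterministic obstacle problem, which they solved with the maximum principle. This principle fails for \eqref{eq:main}. When $d=1$ and the noise is the space derivative of a space-time white noise, the equation is a gradient system with an explicit invariant measure. This structure was used for one wall by Debussche and Zambotti \cite{DZ} and by Gouden\`ege \cite{G}. For two walls, Debussche and Gouden\`ege \cite{DG} obtained existence and uniqueness of a continuous solution, convergence in law of the polynomial approximations, and exponential mixing. They left for later work the proof that the reflection does not vanish.

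Much less is known for other additive noises. For $d=1$ and a noise of trace class in $H^{-1}$, Gouden\`ege and Manca \cite{GM} constructed an ergodic limit of the approximating semigroups along a subsequence, which was studied further in \cite{GX}. They could not show that this limit solves an equation. In higher dimensions, the results that we know concern polynomial nonlinearities \cite{DPD,CW}, potentials which are finite on the whole line \cite{Sc}, or multiplicative noises which vanish at $\pm1$ (see \cite{BM} and its references).

Let $Z$ be the solution of the linear equation. We prove the following results.
\begin{itemize}
\item In any dimension, \eqref{eq:main} is well posed for every continuous path $Z$. It is the limit of its polynomial approximations, with an explicit rate if $Z$ is H\"older continuous (Theorem \ref{th:path}).
\item For a diagonal Gaussian noise on the cube, a solution exists \emph{if and only if} $Z$ is continuous (Theorem \ref{th:iff}). For $B=(-\Delta)^{\sigma/2}$ the exact range is $\sigma<2-d/2$. The case of \cite{DG} is $d=\sigma=1$.
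\item In the setting of \cite{GM}, the whole sequence converges to a solution which is continuous for $t>0$ (Theorem \ref{th:reg}).
\item Both reflection measures are nonzero for $-d/2<\sigma<2-d/2$, in particular in the case of \cite{DG} (Theorem \ref{th:refl}).
\item Mixing is exponential as soon as the linearly unstable modes are forced. It holds in total variation for $-1\le\sigma<2-d/2$ (Theorem \ref{th:mix}).
\end{itemize}

The polynomial approximations, and the use of the conserved average to bound the nonlinear term in $L^1$, come from \cite{DG}. Testing against an interior point, and the resulting H\"older estimate for the solution map, are classical for Skorokhod problems with monotone operators \cite{Ra,BR,Ce}. To identify the limit without knowing that it is continuous, we express the contact condition through the heat semigroup and derive it from an energy identity. For second order equations, the same difficulty is treated with parabolic capacity in \cite{STVZ}.

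One would like the solution to be continuous for every continuous $Z$, as in \cite{NP}. This is false, even for $d=1$ (Proposition \ref{pr:jump}), so a pathwise theory has to relax the contact condition. Two points remain open. For Gaussian noises, we know joint continuity only when $d=1$, in the cases of Theorem \ref{th:reg} and of \cite{DG}. Also, outside the cases of Theorem \ref{th:reg} and of \cite{DG}, we prove uniqueness of $u$ and of the reflection term $\Delta(\eta_+-\eta_-)$, but uniqueness of the measures themselves only under the condition given in Theorem \ref{th:path}.

\section{Preliminaries}

Let $D$ be a smooth bounded connected domain or the cube $(0,1)^d$, with Lebesgue measure normalized to have mass one. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(D)$ and $\bar h$ for the average of $h$. Let $A=-\Delta$ with Neumann conditions, with orthonormal eigenfunctions $e_k$ and eigenvalues $a_k$, where $e_0=1$. The space $V_\gamma$ has norm $(|h|_\gamma^2+\bar h^2)^{1/2}$, where $|h|_\gamma^2=\sum_{k\ne0}a_k^\gamma\langle h,e_k\rangle^2$, and $H=V_{-1}$. We often use
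\begin{equation}\label{eq:interp}
2|\lambda|\,|h|_0^2\le|h|_1^2+\lambda^2|h|_{-1}^2 .
\end{equation}
We fix $c\in(-1,1)$. The set $K_c=\{h:\ |h|\le1,\ \bar h=c\}$ is compact for the metric of $H$.

The heat semigroup $S_\eps=e^{-\eps A}$ is symmetric and Markov, and maps each $V_\gamma$ continuously into $C(\bar D)$. If $h\in C(\bar D)$ then $S_\eps h\to h$ uniformly, with error $O(\eps^{\alpha/2})$ if $h$ is $\alpha$-H\"older.

Set $O_t=[0,t]\times\bar D$ and $\langle v,\zeta\rangle_{O_t}=\int_{O_t}v\dd\zeta$. Integrable functions are identified with measures. For a finite signed measure $\zeta$, the equation
\begin{equation}\label{eq:lin}
\partial_ty+A^2y+A\zeta=0
\end{equation}
means that $\langle y(t)-y(0),e_k\rangle+a_k^2\int_0^t\langle y,e_k\rangle\dd s+a_k\langle e_k,\zeta\rangle_{O_t}=0$ for all $k$ and $t$. Let
\[
\cZ=\{z\in C(O_T):\ z(0)=0,\ \bar z(t)=0\text{ for all }t\},\qquad
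\|y\|_\cE^2=\sup_{t\le T}|y(t)|_{-1}^2+\int_0^T|y|_1^2\dd t .
\]
A function is called smooth if it is in $C^1([0,T];V_\gamma)$ for all $\gamma$. In the next definition, $z$ stands for a path of the stochastic convolution.

\begin{Def}\label{def}
Let $x\in K_c$ and $z\in\cZ$. A triple $(u,\eta_+,\eta_-)$ is a solution with data $(x,z)$ if:
\begin{enumerate}
\item[(a)] $u\in C([0,T];K_c)$, $u(0)=x$ and $\beta(u)\in L^1(O_T)$;
\item[(b)] $\eta_\pm$ are finite nonnegative measures on $O_T$;
\item[(c)] $y=u-z$ solves \eqref{eq:lin} with $\zeta=\xi-\lambda u$, where $\xi=\beta(u)+\eta_+-\eta_-$;
\item[(d)] $\langle1-S_\eps u,\eta_+\rangle_{O_T}\to0$ and $\langle1+S_\eps u,\eta_-\rangle_{O_T}\to0$ as $\eps\to0$.
\end{enumerate}
\end{Def}
By (a), $S_\eps u$ is continuous on $O_T$ with values in $[-1,1]$. If $u$ is continuous, (d) is the usual contact condition $\langle1\mp u,\eta_\pm\rangle_{O_T}=0$.

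For $n\ge1$ let $\beta_n(r)=2\sum_{j=0}^nr^{2j+1}/(2j+1)$. The approximation $u^n=y^n+z$ is defined by
\begin{equation}\label{eq:pol}
\partial_ty^n+A\big(Ay^n+\beta_n(u^n)-\lambda u^n\big)=0,\qquad y^n(0)=x .
\end{equation}
By the monotonicity method with pivot space $H$ \cite[Chapter 2]{Li}, \eqref{eq:pol} has a unique solution in $C([0,T];H)\cap L^2(0,T;V_1)\cap L^{2n+2}(O_T)$. It is the limit of its Galerkin approximations, and the chain rule for $|\cdot|_{-1}^2$ holds in this class.

\begin{Th}\label{th:path}
Let $d\ge1$, $x\in K_c$ and $z\in\cZ$.
\begin{enumerate}
\item[i)] There is a solution with data $(x,z)$. The function $u$ and the distribution $A(\eta_+-\eta_-)$ are unique. The measures $\eta_\pm$ are unique if there is no $t>0$ such that $|u(t)|=1$ a.e.\ in $D$. This is the case if $u$ is continuous on $(0,T]\times\bar D$.
\item[ii)] If $z,z'$ lie in a compact subset of $\cZ$, there is a constant $C$, depending on this subset, such that
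\begin{equation}\label{eq:stab}
\|y-y'\|_\cE^2\le C\big(|x-x'|_{-1}^2+\|z-z'\|_\infty\big).
\end{equation}
\item[iii)] $\|u^n-u\|_\cE\to0$, uniformly in $x\in K_c$. If $z$ is H\"older continuous, then
\[
\|u^n-u\|_\cE\le C(z)\Big(\frac{\log n}{n}\Big)^{1/2},\qquad n\ge2 .
\]
\end{enumerate}
\end{Th}

From Section \ref{s:iff} on, $D$ is the cube, $k\in\N^d$, $e_k$ is the normalized product of the $\cos(\pi k_i\theta_i)$, and $a_k=\pi^2|k|^2$. The noise is $BW=\sum_{k\ne0}b_kW_ke_k$, where the $W_k$ are independent Brownian motions and $b_k\ge0$ grows at most polynomially. The process $Z(t)=\int_0^te^{-(t-s)A^2}B\dd W(s)$ is continuous in some $V_\gamma$. We consider the condition
\[
\text{(C)}\qquad Z\text{ has a modification which is continuous on }[0,\infty)\times\bar D .
\]

\begin{Th}\label{th:iff}
\begin{enumerate}
\item[i)] Assume (C), and let $X(\cdot,x)$ be the function $u$ of Theorem \ref{th:path} for $z=Z$. Then $X$ is adapted to $W$, so it is the unique strong solution of \eqref{eq:main}. It is a Markov process on $K_c$ with a Feller semigroup $(P_t)$.
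\item[ii)] Assume that (C) fails, and let $0\le t_0<T$. Almost surely, there is no bounded function $X$ and no finite signed measure $\zeta$ such that $X-Z$ solves \eqref{eq:lin} on $[t_0,T]$.
\item[iii)] If $b_k\asymp|k|^\sigma$, then (C) holds if and only if $\sigma<2-d/2$, and $Z$ is then H\"older continuous.
\end{enumerate}
\end{Th}

On the cube we extend functions evenly to the torus $\mathbb T=(\R/2\Z)^d$. Then $e^{-tA^2}$ is the convolution with the periodization of $t^{-d/4}\rho(t^{-1/4}\,\cdot)$, where $\rho$ is a Schwartz function. So it is strongly continuous on $C(\bar D)$, and for $p\le q$ and $t\le T$,
\begin{equation}\label{eq:ker}
\|\nabla^je^{-tA^2}\|_{L^p\to L^q}\le Ct^{-\frac j4-\frac d4(\frac1p-\frac1q)} .
\end{equation}
Constants $C$ may depend on $D,T,c,\lambda$ and the noise coefficients, but never on $n$ or on $x\in K_c$.

\section{Proof of Theorem \ref{th:path}}

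\subsection{Pathwise uniqueness}

\begin{Le}\label{le:en}
Let $y\in C([0,T];H)$ be a bounded function which solves \eqref{eq:lin}. Then $y\in L^2(0,T;V_1)$ and, for all $t$,
\[
\frac12|y(t)|_{-1}^2+\int_0^t|y|_1^2\dd s+\lim_{\eps\to0}\langle S_\eps y-\bar y,\zeta\rangle_{O_t}=\frac12|y(0)|_{-1}^2 .
\]
\end{Le}
\Proof Each $y_k=\langle y,e_k\rangle$ is continuous and of bounded variation. Apply the chain rule to $y_k^2$, multiply by $a_k^{-1}e^{-\eps a_k}/2$ and sum over $k\ne0$. The series $\sum e^{-\eps a_k}y_ke_k$ converges uniformly on $O_T$, so
\[
\frac12|S_{\eps/2}y(t)|_{-1}^2+\int_0^t|S_{\eps/2}y|_1^2\dd s+\langle S_\eps y-\bar y,\zeta\rangle_{O_t}=\frac12|S_{\eps/2}y(0)|_{-1}^2 .
\]
The third term is bounded by $2\|y\|_\infty|\zeta|(O_T)$. We conclude by monotone convergence.\EProof

Consider two solutions with data $(x,z)$ and $(x',z)$, and let $w=u-u'$. Since $S_\eps w\to w$ boundedly and in measure, $\langle S_\eps w,\beta(u)-\beta(u')\rangle_{O_t}$ has a nonnegative limit. Since $S_\eps u'\le1$,
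\[
\langle S_\eps w,\eta_+\rangle_{O_t}\ge-\langle1-S_\eps u,\eta_+\rangle_{O_T}\longrightarrow0 .
\]
The other three measures are treated in the same way, so $\liminf\langle S_\eps w,\xi-\xi'\rangle_{O_t}\ge0$. Lemma \ref{le:en}, \eqref{eq:interp} and Gronwall's lemma give
\begin{equation}\label{eq:lip}
|u(t)-u'(t)|_{-1}^2\le e^{\lambda^2t}|x-x'|_{-1}^2 .
\end{equation}
If $x=x'$, then $u=u'$, and (c) gives $(\eta_+-\eta_-)-(\eta'_+-\eta'_-)=m(\mathrm dt)\dd\theta$ for a signed measure $m$ on $[0,T]$. Hence $A(\eta_+-\eta_-)$ is unique.

By (d), along a subsequence, $S_\eps u\to\pm1$ almost everywhere for $\eta_\pm+\eta'_\pm$. These two measures are therefore mutually singular, and $m=0$ implies $\eta_\pm=\eta'_\pm$. Moreover $|S_\eps u|\to1$ almost everywhere for $|m|(\mathrm dt)\dd\theta$. So for $|m|$-almost every $t$, we have $|u(t)|=1$ a.e.\ in $D$. Finally $m(\{0\})=0$. Indeed, by (c) the restriction of $\eta_+-\eta_-$ to $\{t=0\}$ is a multiple of $\mathrm d\theta$, and a nonzero multiple would force $x\equiv1$ or $x\equiv-1$ by (d). This proves the uniqueness statements in i).

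\begin{Rem}
After the time change $t\mapsto2t$, the equation of \cite{DG} is the case $d=1$, $b_k=\sqrt2\pi k$. The solution built there satisfies Definition \ref{def} on each $[\delta,T]$. Applying \eqref{eq:lip} from time $\delta$ and letting $\delta\to0$ shows that it coincides with ours.
\end{Rem}

\subsection{A priori estimates}

Let $\kappa=(1-|c|)/2$. Distinguishing the cases $|r|\ge1-\kappa/2$ and $|r|<1-\kappa/2$, we find
\begin{equation}\label{eq:int}
\beta_n(r)(r-r')\ge\frac\kappa2|\beta_n(r)|-C,\qquad r\in\R,\ |r'|\le1-\kappa .
\end{equation}
Extend $z$ by $0$ to negative times and set $z_\eps(t)=\eps^{-1}\int_{t-\eps}^tS_\eps z(s)\dd s$ for $0<\eps\le1$. These are smooth elements of $\cZ$. They converge uniformly to $z$, and together with $z$ they form a compact set.

\begin{Le}\label{le:ap}
For $z,z'$ in a compact subset of $\cZ$, we have $\|y^n\|_\cE+\|\beta_n(u^n)\|_{L^1(O_T)}\le C$, and \eqref{eq:stab} holds for the solutions of \eqref{eq:pol}, uniformly in $n$.
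\end{Le}
\Proof Choose a smooth $\phi\in\cZ$ with $\|z-\phi\|_\infty\le\kappa$. Finitely many $\phi$ suffice for the whole compact set. Let $w=y^n+\phi-c=u^n-(c+z-\phi)$. Then $\bar w=0$ and
\[
\frac12\frac{\mathrm d}{\mathrm dt}|w|_{-1}^2+|w|_1^2+\langle\beta_n(u^n),w\rangle=\langle\lambda u^n+A^{-1}\partial_t\phi+A\phi,w\rangle .
\]
Since $|c+z-\phi|\le1-\kappa$, we can apply \eqref{eq:int}, and $|u^n|\le|w|+1$. The first claim follows from \eqref{eq:interp} and Gronwall's lemma.

For the second, let $w=y^n-y'^n=(u^n-u'^n)-(z-z')$. As $\beta_n$ is increasing,
\[
\frac12\frac{\mathrm d}{\mathrm dt}|w|_{-1}^2+|w|_1^2\le|\lambda|\,|w|_0^2+\|z-z'\|_\infty\big(\|\beta_n(u^n)\|_{L^1}+\|\beta_n(u'^n)\|_{L^1}+|\lambda|\,|w|_0\big),
\]
and we conclude in the same way.\EProof

Let $\Phi_n(r)=\int_0^r\beta_n$ and $J_n(h)=\frac12|h|_1^2+\int_D(\Phi_n(h)-\frac\lambda2h^2)$. Since $\Phi_n(r)\ge r^4/6$, we have $J_n\ge\frac12|\cdot|_1^2-C$. On $K_c$ we also have $J_n\le\frac12|\cdot|_1^2+C$.

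\begin{Le}\label{le:L2}
The solution $u^n_\eps$ of \eqref{eq:pol} with data $(S_\eps x,z_\eps)$ satisfies $\|\beta_n(u_\eps^n)\|_{L^2(O_T)}\le C(z)\eps^{-4}$.
\end{Le}
\Proof Write $u=u^n_\eps$ and $g=\partial_tz_\eps+A^2z_\eps$, so that $\partial_tu+A(Au+\beta_n(u)-\lambda u)=g$. We have $|S_\eps x|_1+\|g\|_{L^2(O_T)}\le C\eps^{-2}$. Testing the Galerkin approximations with $A^{-1}\partial_tu$ and using the bounds on $J_n$, we get
\[
\sup_t|u|_1^2+\int_0^T|\partial_tu|_{-1}^2\dd t\le C\eps^{-4}.
\]
Hence $Au+\beta_n(u)=F+m(t)$, where $m(t)$ is constant in space and $F=\lambda u+A^{-1}(g-\partial_tu)$ satisfies $\|F\|_{L^2(O_T)}\le C\eps^{-2}$.

Test this elliptic equation with $u-c$. By \eqref{eq:int}, $\|\beta_n(u)\|_{L^1}\le C(1+\|F\|_{L^2}|u|_0)$ at almost every time. Integrating the equation over $D$ then gives $\|m\|_{L^2(0,T)}\le C\eps^{-4}$. Finally, testing with truncations of $\beta_n(u)$ gives $\|\beta_n(u)\|_{L^2}\le\|F+m\|_{L^2}$.\EProof

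\subsection{Convergence of the polynomial approximations}

\begin{Le}\label{le:mono}
Let $N\ge1$ and $m\ge n\ge3$, and assume $\delta=N\log n/n\le1$. If $p=\beta_n(r)$ and $p'=\beta_m(r')$, then
\[
(p-p')(r-r')\ge-6\delta(|p|+|p'|)-4n^{1-N}(p^2+p'^2).
\]
\end{Le}
\Proof Let $\gamma_n$ and $\gamma$ be the inverses of $\beta_n$ and $\beta$. They are odd, $\gamma$ is increasing and $1$-Lipschitz, and $\gamma\le\gamma_m\le\gamma_n$ on $[0,\infty)$. So it is enough to show that
\[
r-\gamma(p)\le3\delta+2n^{1-N}p\qquad\text{for }r\ge0,\ p=\beta_n(r).
\]
If $r\le1-\delta$, then $\beta(r)-\beta_n(r)\le e^{-2n\delta}/(n\delta)\le\delta$, so $r-\gamma(p)\le\delta$. If $|r-1|\le\delta$, the first case gives $\gamma(p)\ge1-2\delta$, so $r-\gamma(p)\le3\delta$. If $r\ge1+\delta$, then $p\ge r(1+\delta)^{2n}/(2n)\ge rn^{N-1}/2$.\EProof

Take the difference of the equations for $u^n_\eps$ and $u^m_\eps$, and test it in $H$ with $u^n_\eps-u^m_\eps$. Lemmas \ref{le:ap}, \ref{le:L2} and \ref{le:mono} give
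\[
\|u^n_\eps-u^m_\eps\|_\cE^2\le C(\delta+n^{1-N}\eps^{-8}).
\]
Since $|x-S_\eps x|_{-1}^2\le C\eps$, the stability estimate of Lemma \ref{le:ap} yields
\[
\|y^n-y^m\|_\cE^2\le C\Big(\eps+\|z-z_\eps\|_\infty+\frac{N\log n}n+n^{1-N}\eps^{-8}\Big).
\]
Take $\eps=n^{-q}$ and $N=2+8q$, with $n$ large. The choice $q=1$ shows that $(y^n)$ is a Cauchy sequence, uniformly in $x$. If $z$ is $\alpha$-H\"older, then $\|z-z_\eps\|_\infty\le C\eps^{\alpha/2}$, and the choice $q=2/\alpha$ gives the bound $C\log n/n$. Let $y$ be the limit and $u=y+z$. Then ii) and iii) hold for this function.

\subsection{End of the proof of Theorem \ref{th:path}}

It remains to show that $u$ is a solution. Write $\xi^n=\beta_n(u^n)$. By Lemma \ref{le:ap}, along a subsequence, $u^n\to u$ a.e.\ and the measures $(\xi^n)^\pm$ converge weakly on $O_T$ to finite measures $\mu_\pm$.

If $r_n\to r$, then $\beta_n(r_n)\to\beta(r)$ when $|r|<1$, and $|\beta_n(r_n)|\to\infty$ otherwise. By Fatou's lemma, $|u|<1$ a.e., $\beta(u)\in L^1(O_T)$, and
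\[
\eta_\pm:=\mu_\pm-\beta(u)^\pm\ge0 .
\]
As $K_c$ is closed in $H$, (a) and (b) hold. Let $\xi=\mu_+-\mu_-$. The weak form of \eqref{eq:pol} passes to the limit at $t=T$ and at every time which is not charged by $\mu_++\mu_-$. By right continuity, (c) holds for all $t$.

We turn to (d). The chain rule gives
\[
\langle y^n-c,\xi^n\rangle_{O_T}=\frac12|x|_{-1}^2-\frac12|y^n(T)|_{-1}^2-\int_0^T|y^n|_1^2\dd t+\lambda\int_0^T\langle u^n,y^n-c\rangle\dd t .
\]
By Lemma \ref{le:en}, the limit of the right-hand side equals $\lim_\eps\langle S_\eps y-c,\xi\rangle_{O_T}$. Since $z$ is continuous, we may add the pairing with $z+c$ to both sides:
\begin{equation}\label{eq:key}
\lim_n\langle u^n,\xi^n\rangle_{O_T}=\lim_\eps\langle S_\eps u,\xi\rangle_{O_T}=\int_{O_T}u\beta(u)+\lim_\eps\langle S_\eps u,\eta_+-\eta_-\rangle_{O_T}.
\end{equation}
On the other hand, $u^n\xi^n=|\xi^n|+|\xi^n|(|u^n|-1)$, and the last term is bounded below by the constant $-\sup_{0\le r<1}(1-r)\beta(r)$. Fatou's lemma gives
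\[
\lim_n\langle u^n,\xi^n\rangle_{O_T}\ge(\mu_++\mu_-)(O_T)+\int_{O_T}|\beta(u)|(|u|-1)=(\eta_++\eta_-)(O_T)+\int_{O_T}u\beta(u).
\]
Comparing with \eqref{eq:key}, we obtain
\[
\lim_\eps\big(\langle1-S_\eps u,\eta_+\rangle_{O_T}+\langle1+S_\eps u,\eta_-\rangle_{O_T}\big)\le0 .
\]
Both terms are nonnegative, so (d) holds.\EProof

\begin{Rem}
Every limit point of $((\xi^n)^+,(\xi^n)^-)$ gives a solution. These limit points form a nonempty compact set which depends measurably on $(x,z)$. By measurable selection, $\eta_\pm$ can be taken to be random measures when $z$ is random. The results below hold for any choice of $\eta_\pm$.
\end{Rem}

\section{Proof of Theorem \ref{th:iff}}\label{s:iff}

\subsection{Sufficiency}

By \eqref{eq:stab}, $u(t)$ is a continuous function of $x$ and of $z|_{[0,t]}$. So $X$ is adapted and $P_t$ is Feller. The process $X(s+\cdot,x)$ is the solution with data $X(s,x)$ and $Z(s+\cdot)-e^{-\,\cdot\,A^2}Z(s)$. The latter has the law of $Z$ and is independent of the past, which gives the Markov property. This proves i).

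Let $v_k=b_k^2/(2a_k^2)$. Condition (C) implies $Z(1)\in L^2(D)$, hence $\sum v_k<\infty$. If $\sum v_ka_k^\eps<\infty$ for some $\eps>0$, Kolmogorov's criterion shows that $Z$ is H\"older continuous. This proves iii).

\subsection{Necessity}

We use three classical facts on centered Gaussian processes (see \cite[Chapter 2]{Bo} and \cite[Chapters 3, 11 and 13]{LT}).
\begin{itemize}
\item[(G1)] A measurable seminorm with values in $[0,\infty]$ which is finite with positive probability has a finite expectation (zero-one law and Fernique's theorem).
\item[(G2)] The expected supremum is a nondecreasing function of the canonical distance, that is, of the $L^2$ norm of the increments (Sudakov-Fernique).
\item[(G3)] Let $\mathsf N(r)$ be the covering number of the index set for the canonical distance. If $\int_0^1\sqrt{\log\mathsf N(r)}\dd r<\infty$, the process has a modification which is continuous for this distance (Dudley). For a stationary process on a compact interval which is continuous in $L^2$, boundedness implies that this integral is finite (Fernique).
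\end{itemize}
Extend $W$ to negative times and let $\hat Z=\sum\hat z_k(t)e_k$ be the stationary solution of the linear equation. The $\hat z_k$ are independent Ornstein-Uhlenbeck processes with variances $v_k$, and $Z(t)=\hat Z(t)-e^{-tA^2}\hat Z(0)$. Assume that the set of outcomes for which a pair $(X,\zeta)$ as in ii) exists is not null. We show that $\hat Z$ is continuous, which implies (C).

\Step{1} \emph{A bound on thin sets.} Fix $t_1>t_0$ and $0<\varrho\le1$ with $t_1+2\varrho\le T$. By Duhamel's formula, on $[t_1,T]$ we have
\[
\hat Z=X+Y+\text{a smooth function},\qquad Y(t)=\int_{t_0}^tAe^{-(t-s)A^2}\zeta(\mathrm ds).
\]
By \eqref{eq:ker}, the kernel of $Ae^{-tA^2}$, its gradient and its time derivative have $L^1$ norms of order $t^{-1/2}$, $t^{-3/4}$ and $t^{-3/2}$. So $Y$ is integrable, and a translation by $h$ in time or in space changes it by at most $C|h|^{1/2}$ in $L^1$.

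Let $F$ be the countable set of finite sums $\varrho\sum_{j\ge1}\epsilon_j8^{-j}$ with $\epsilon_j\in\{0,1\}$. Let $\mathbf i_0,\dots,\mathbf i_d$ be the canonical basis of $\R^{1+d}$. Define
\[
\cN(v)=\sum_{i=0}^d\int_{[t_1,t_1+\varrho]\times\mathbb T}\ \sup_{h\in F}|v(p+h\mathbf i_i)|\dd p,
\]
with $\cN(v)=\infty$ if $v$ is not integrable on $[t_1,T]\times\mathbb T$. Adding the digits of $h$ one at a time, we get
\[
\cN(Y)\le C\|Y\|_{L^1}+C\sum_j2^j8^{-j/2}<\infty .
\]
Thus $\cN(\hat Z)<\infty$ with positive probability, and $\E\,\cN(\hat Z)<\infty$ by (G1). A finite partial sum $\hat Z^N$ is the average of $\hat Z$ and of the copy obtained by changing the signs of the other modes. Hence $\E\,\cN(\hat Z^N)\le\E\,\cN(\hat Z)$.

\Step{2} \emph{Reduction to one parameter.} Let the $Y_k$ be finitely many independent symmetric processes, and let $\int_{\mathbb T}|f_k|\ge c_0>0$, for the normalized measure. Symmetry, Jensen's inequality and the contraction principle give
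\begin{equation}\label{eq:jen}
\int_{\mathbb T}\E\sup_{h\in F}\Big|\sum f_k(\theta)Y_k(h)\Big|\dd\theta\ge c_0\,\E\sup_{h\in F}\Big|\sum Y_k(h)\Big| .
\end{equation}
With independent standard Gaussian variables $g_k,g'_k$, define the stationary processes
\[
G_0(h)=\sum_k\hat z_k(h),\qquad G_i(h)=\sum_k\sqrt{v_k}\,(g_k\cos\pi k_ih+g'_k\sin\pi k_ih),\quad1\le i\le d .
\]
The $L^1$ norms of the $e_k$ are bounded below. So \eqref{eq:jen} with $f_k=e_k$ and Step 1 bound $\E\sup_F|G_0|$ for all partial sums. In particular $\sum v_k<\infty$.

For $i\ge1$, the sum and the difference of $e_k(\theta+h\mathbf i_i)$ and $e_k(\theta-h\mathbf i_i)$ are $2e_k(\theta)\cos\pi k_ih$ and $-2\tilde e_k(\theta)\sin\pi k_ih$. Here $\tilde e_k$ is $e_k$ with a sine in the $i$-th variable, and has the same $L^1$ norm when $k_i\neq0$. Since $\hat Z^N$ is even in $\theta_i$, Step 1 controls both shifts, and \eqref{eq:jen} applies to the cosine and sine series. By Fatou's lemma, $\E\sup_F|G_i|<\infty$ for $0\le i\le d$.

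\Step{3} \emph{From thin sets to intervals.} Let $\rho_i(h)=\|G_i(h)-G_i(0)\|_{L^2(\Omega)}$. This function is continuous and subadditive. If $h=f_1+2f_2+4f_3$ and $h'=f'_1+2f'_2+4f'_3$, then
\[
\rho_i(h-h')^2\le21\sum_{j=1}^3\rho_i(f_j-f'_j)^2 .
\]
By (G2), comparing with a sum of three independent copies of $G_i$,
\[
\E\sup_{F+2F+4F}G_i\le3\sqrt{21}\ \E\sup_FG_i<\infty .
\]
The set $F+2F+4F$ is dense in $[0,\varrho]$. By (G3), the entropy integral of $\rho_i$ is finite on $[0,\varrho]$, hence on every bounded interval. The canonical distance of $\hat Z$ is at most $C(\rho_0(t-t')+\sum_{i\ge1}\rho_i(\theta_i-\theta'_i))$. So its entropy integral is finite on compact sets, and $\hat Z$ has a continuous modification by (G3).\EProof

\section{Regularity of the solution}

\begin{Th}\label{th:reg}
Assume that $\sum b_k^2/a_k<\infty$. Then (C) holds and, almost surely, $X(\cdot,x)$ is locally bounded on $(0,\infty)$ with values in $V_s$, for all $s<1$. The measures $\eta_\pm$ are unique. If $d=1$, then $X$ is continuous on $(0,\infty)\times[0,1]$ and $\langle1\mp X,\eta_\pm\rangle_{O_T}=0$.
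\end{Th}
For $d=1$ this includes space-time white noise. In that dimension the proof applies without change to every $B$ which preserves the average and is Hilbert-Schmidt with values in $H$, as in \cite{GM}, since $Z$ is then continuous in $V_s$ for $s<1$.

\medskip
\Proof Condition (C) holds because $\sum v_ka_k<\infty$. Let $\cT_tx$ be the solution with data $(x,0)$, and let $v^n$ be its polynomial approximation.

\Step{1} For $x,x'\in K_c$ and $t>0$,
\begin{equation}\label{eq:evi}
|\cT_tx|_1^2\le|x'|_1^2+t^{-1}|x-x'|_{-1}^2+C .
\end{equation}
By \eqref{eq:lip} we may assume that $x$ is smooth. Testing the equation with $v^n-x'$ and using convexity,
\[
\frac12\frac{\mathrm d}{\mathrm dt}|v^n-x'|_{-1}^2+J_n(v^n)\le\frac12|x'|_1^2+C+C\|v^n\|_{L^2}^2 .
\]
We integrate on $[0,t]$ and use that $J_n(v^n)$ is nonincreasing. Since $\int_0^t\|v^n\|_{L^2}^2$ has a limit at most $t$, letting $n\to\infty$ gives \eqref{eq:evi}.

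\Step{2} Let $X^n$ be the polynomial approximation of $X$ and $w=X^n-v^n$. It\^o's formula \cite[Chapter 4]{LR} gives
\[
\mathrm d|w|_{-1}^2\le\Big(\lambda^2|w|_{-1}^2+\sum b_k^2/a_k\Big)\dd t+2\langle A^{-1}w,B\dd W\rangle .
\]
By the Burkholder-Davis-Gundy inequality and Fatou's lemma,
\[
\E\sup_{t\le\tau}|X(t,x)-\cT_tx|_{-1}^p\le C_p\tau^{p/2},\qquad\tau\le2,\ p\ge2 .
\]
Fix $\eps>0$. By the Markov property and the Borel-Cantelli lemma, there is a random constant $C$ such that, for all $j\geq0$,
\begin{equation}\label{eq:dy}
|X(r+t)-\cT_tX(r)|_{-1}^2\le C2^{-j(1-\eps)},\qquad r\in2^{-j}\N\cap[0,T],\quad t\le2^{1-j}.
\end{equation}

\Step{3} Let $2^{1-j_0}\le t\le T$. For $j\ge j_0$ set $t_j=2^{-j}(\lfloor2^jt\rfloor-1)$, so that $0<t-t_j\le2^{1-j}$ and $t_{j+1}-t_j\ge2^{-j-1}$. Let
\[
w_j(r)=\cT_{r-t_j}X(t_j),\qquad E_j=\sup_{t_{j+1}\le r\le t}|w_j(r)|_1^2 .
\]
Inequality \eqref{eq:evi} with $x'=c$ gives $E_{j_0}\le C2^{j_0}$. With $x=X(t_{j+1})$ and $x'=w_j(t_{j+1})$, together with \eqref{eq:dy}, it gives $E_{j+1}\le E_j+C2^{j\eps}$. Therefore, uniformly in $t$,
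\[
|w_j(t)|_1^2+2^j|X(t)-w_j(t)|_{-1}^2\le C2^{j\eps}.
\]
So the projection of $X(t)$ on the modes with $2^j\le a_k^2<2^{j+1}$ has squared $V_1$ norm at most $C2^{j\eps}$. Summing over $j$ bounds $|X(t)|_s$ for $s<1-2\eps$.

A function of $H^{1/2}(D)$ with values in $\{-1,1\}$ is constant \cite{Br}. So the measures are unique by Theorem \ref{th:path}. If $d=1$, interpolation with the continuity in $H$ shows that $X$ is continuous for $t>0$.\EProof

The next example shows that continuity of $z$ is not enough to make $u$ continuous. It is a front whose speed blows up.

\begin{Prop}\label{pr:jump}
Let $D=(0,1)$ and $\lambda\in\R$. There are $T>0$, a continuous $x$ with $|x|<1$, and $z\in\cZ$ such that $u(T)$ has a jump.
\end{Prop}
\Proof Let $G=0$ on $(-\infty,0]$, and let $G$ solve $G''+G'+G=1$ on $(0,\infty)$ with $G(0)=G'(0)=0$. The quantity $(1-G)^2+G'^2$ is strictly decreasing on $(0,\infty)$ and decays exponentially. So $c_0\min(1,r^2)\le G(r)\le2$ for $r>0$, with $c_0>0$. With $\Xi(r)=(1-r)\mathbf 1_{r<0}$, one checks that $G'-G''''=\delta_0-\delta_0'=\Xi''$ in the sense of distributions.

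Take $T$ small, and set
\[
s=T-t,\qquad p(t)=\tfrac12-s^{1/8},\qquad\ell=(p')^{-1/3}=2s^{7/24},\qquad r=(\theta-p)/\ell .
\]
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,2/3]$ and to $0$ on $[3/4,1]$. Define
\[
v=1-\tfrac12\big(\chi G(r)+1-\chi\big),\qquad\tilde\xi=\frac12\Big(\ell^{-2}+p'\,\frac{(p^2-\theta^2)^+}{2p}\Big),\qquad\xi_1=\tilde\xi\,\mathbf 1_{\theta<p}.
\]
Then $\xi_1\in L^1(O_T)$, both $v$ and $\xi_1$ satisfy the Neumann conditions, and
\[
\xi_1=\tfrac12\ell^{-2}\Xi(r)-\frac{p'}{4p}(p-\theta)^2\,\mathbf 1_{\theta<p}.
\]
It follows that $\partial_tv+A^2v+A\xi_1=f_1+f_2$, where $f_1=\frac{\ell'}{2\ell}\,rG'(r)$ and $f_2$ is the sum of $\frac{p'}{2p}\mathbf 1_{\theta<p}$ and a bounded function. Thus $f_2\in L^1(0,T;L^\infty)$. Moreover $\|f_1\|_{L^1}\le Cs^{-17/24}$, so $f_1\in L^q(0,T;L^1)$ for some $q>4/3$. By \eqref{eq:ker}, $\int_0^te^{-(t-t')A^2}(f_1+f_2)\dd t'$ is continuous on $O_T$.

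Let $\psi$ be a smooth probability density supported in $(3/4,1)$, and set
\[
u=v-se^{-\tilde\xi}-m(t)\psi,
\]
where $m(0)=0$ and $m$ keeps $\bar u$ constant. The function $m$ is continuous, and small if $T$ is small. So $u-v$ is continuous on $O_T$, and $-1/2<u<1$ for $t<T$.

For $\theta<p$ we have $\beta(u)-\xi_1=\ln(1+u)-\ln s$. For $\theta>p$ we have $1-u\ge c_1(\theta-p)^2$ with $c_1>0$. Hence $\beta(u)-\xi_1\in L^q(O_T)$ for all finite $q$.

Let $y$ solve \eqref{eq:lin} with $\zeta=\beta(u)-\lambda u$ and $y(0)=u(0)$. By Duhamel's formula and \eqref{eq:ker}, $v-y$ is continuous on $O_T$. Therefore $z=u-y$ belongs to $\cZ$, and $(u,0,0)$ is the solution with data $(u(0),z)$. Finally $u(T)=1$ on $(0,1/2)$ and $u(T)=1/2$ on $(1/2,3/4)$.\EProof

\section{The reflection measures}

For one wall, the reflection is shown to be active in \cite{G} by an integration by parts formula for the invariant measure. We argue differently. Under a drift of size $R$, each wall has to supply a force of order $R$, whereas the logarithm supplies only $O(\log R)$.

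\begin{Th}\label{th:refl}
Assume (C), and assume that $b_k\ge b|k|^\sigma$ for some $b>0$ and $\sigma>-d/2$. For every $T>0$ there is $p>0$ such that, for all $x\in K_c$,
\[
\Pb\big(\eta_+(O_T)>0\text{ and }\eta_-(O_T)>0\big)\ge p .
\]
Almost surely, both measures are nonzero on $[0,\infty)\times\bar D$.
\end{Th}
\Proof Let $g=\sqrt2\cos\pi\theta_1$ and $R\ge2$. By Girsanov's theorem, there is a probability $\Q$ equivalent to $\Pb$ under which $BW(t)=BW'(t)+RtAg$ on $[0,T]$, where $W'$ is a cylindrical Wiener process. Let $Z'$ be its stochastic convolution. Then $X-Z'$ solves \eqref{eq:lin} with $\zeta=\xi-\lambda X-Rg$. Set
\[
M_\pm=\eta_\pm(O_T)+\int_{O_T}\beta(X)^\pm,\qquad M=M_++M_- .
\]
Below, $\Gamma$ denotes finite measurable functions of $Z'$ which do not depend on $R$ or $x$, and $C$ does not depend on $R$.

\Step{1} \emph{Both $M_+$ and $M_-$ are of order $R$.} For $h\in K_c$ we have $\langle g,h\rangle=\langle g,1+h\rangle=\langle-g,1-h\rangle$, and $|g|<\sqrt2$ a.e. By compactness,
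\[
s_0:=\max_{h\in K_c}\langle g,h\rangle<\sqrt2\,(1-|c|).
\]
Choose $\eps_0\in(0,1-|c|)$ and $s_2$ such that $s_1:=(s_0+\eps_0)/(1-|c|-\eps_0)<s_2<\sqrt2$. In a fixed countable dense family of smooth elements of $\cZ$, take the first $\phi$ with $\|Z'-\phi\|_\infty\le\eps_0$.

The function $w=X-c+\phi-Z'$ is bounded by $3$. It solves \eqref{eq:lin} with $\zeta=\xi-\lambda X-Rg-A^{-1}\partial_t\phi-A\phi$. Lemma \ref{le:en} gives
\[
\lim_\eps\langle S_\eps w,\xi\rangle_{O_T}\le RT(s_0+\eps_0)+\Gamma .
\]
By (d) and the inequality $r\beta(r)\ge|\beta(r)|-C$, the left-hand side is at least $(1-|c|-\eps_0)M-C$. Hence
\begin{equation}\label{eq:up}
M\le RTs_1+\Gamma .
\end{equation}
Let $\psi_\pm\in C_c^\infty(D)$ be probability densities with $\pm\langle g,\psi_\pm\rangle\ge s_2$. Testing the equation with $A^{-1}(\psi_\pm-1)$, we get
\[
RTs_2-\Gamma\le\pm\langle\psi_\pm-1,\xi\rangle_{O_T}\le\|\psi_\pm\|_\infty M_\pm+M_\mp .
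\]
Together with \eqref{eq:up}, this gives a deterministic $c_1>0$ such that
\begin{equation}\label{eq:low}
M_\pm\ge c_1R-\Gamma .
\end{equation}

\Step{2} \emph{The logarithmic term is of order $\log M$.} We compare $X$ with a Gaussian variable over a short time, in the spirit of \cite{FP}. Let $\alpha=2-\sigma-d/2$, which lies in $(0,2)$ by (C). For $\tau\le1$ and $\tau\le t\le T$, let
\[
G_\tau(t)=e^{-\tau A^2}X(t-\tau)+R\int_0^\tau Ae^{-sA^2}g\dd s+\int_{t-\tau}^te^{-(t-s)A^2}B\dd W'(s).
\]
Duhamel's formula and \eqref{eq:ker} give
\begin{equation}\label{eq:rem}
\|X-G_\tau\|_{L^1([\tau,T]\times D)}\le C\tau^{1/2}(1+M).
\end{equation}
Under $\Q$, conditionally on the past at time $t-\tau$, $G_\tau(t,\theta)$ is Gaussian with variance
\[
\sum_kv_k(1-e^{-2\tau a_k^2})e_k(\theta)^2\ge C^{-1}\tau^{\alpha/2}.
\]
To get the lower bound, keep the indices $k\in[N,4N)^d$ with $N=\lceil\tau^{-1/4}\rceil$, and use that $\cos^2r+\cos^22r$ is bounded below.

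Let $\tau_j=2^{-8j/(2+\alpha)}$ and $2\gamma=(2-\alpha)/(2+\alpha)$, so that
\[
2^{-j}\tau_j^{-\alpha/4}=2^j\tau_j^{1/2}=2^{-2\gamma j}.
\]
Let $L_j$ be the Lebesgue measure of the set of $(t,\theta)$ with $\tau_j\le t\le T$ and $\big|1-|G_{\tau_j}(t,\theta)|\big|\le2^{1-j}$. Then $\E_\Q L_j\le C2^{-2\gamma j}$. So $\Lambda=\sum_{j\ge1}2^{\gamma j}L_j$ satisfies $\E_\Q\Lambda\le C$. By \eqref{eq:rem} and Markov's inequality,
\[
\mathrm{Leb}\{1-|X|\le2^{-j}\}\le\tau_j+L_j+C2^j\tau_j^{1/2}(1+M)\le C(1+M+\Lambda)2^{-\gamma j}.
\]
This measure is also at most $T$. Since $|\beta(X)|\le C(1+\sum_{j\ge1}\mathbf 1_{1-|X|\le2^{-j}})$, we obtain
\begin{equation}\label{eq:log}
\|\beta(X)\|_{L^1(O_T)}\le C\log(2+M+\Lambda).
\end{equation}

\Step{3} There is $L$, independent of $R$ and $x$, such that the event $E=\{\Gamma+\Lambda\le L\}$ has $\Q(E)\ge1/2$. On $E$, \eqref{eq:up}, \eqref{eq:low} and \eqref{eq:log} give
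\[
\eta_\pm(O_T)\ge c_1R-L-C\log(2+RTs_1+L).
\]
We fix $R$ so large that this is positive. By the Cauchy-Schwarz inequality,
\[
\Pb(E)\ge p:=\big(4\,\E(\mathrm d\Q/\mathrm d\Pb)^2\big)^{-1}>0 .
\]
The event $E$ depends only on $x$ and on the noise on $[0,T]$. The last assertion follows by applying this bound on successive intervals of length $T$, conditionally on the past.\EProof

\section{Ergodicity and mixing}

We use couplings by change of measure. The two feedbacks below are those of \cite{GM} and \cite{Wa,GX}, and the passage to a contraction follows \cite{BKS}. Because $K_c$ is bounded, no irreducibility argument is needed.

\begin{Th}\label{th:mix}
Assume (C), and assume that $b_k>0$ whenever $0<a_k\le\lambda$. Then $(P_t)$ has a unique invariant probability measure $\nu_c$ on $K_c$. There are $C,\gamma>0$ such that, for all $x\in K_c$, $t\ge0$ and Lipschitz functions $\varphi$,
\[
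|P_t\varphi(x)-\nu_c(\varphi)|\le Ce^{-\gamma t}\big(\|\varphi\|_\infty+\mathrm{Lip}(\varphi)\big).
\]
If moreover $\inf_{k\ne0}|k|\,b_k>0$, then $(P_t)$ is strong Feller, and $|P_t\varphi(x)-\nu_c(\varphi)|\le Ce^{-\gamma t}\|\varphi\|_\infty$ for all bounded Borel functions $\varphi$.
\end{Th}
\Proof An invariant measure exists because $(P_t)$ is Feller and $K_c$ is compact. Fix $n$ and $x,x'\in K_c$. Let $\tilde X$ solve the polynomial equation from $x'$, with the same noise as $X^n(\cdot,x)$ and with an additional drift $-L(t)w$, where $w=\tilde X-X^n(\cdot,x)$ and the operator $L(t)$ is chosen below.

Put $h=-B^{-1}Lw$ and suppose that $\int|h|_0^2\dd t\le r^2$ for a constant $r$. By Girsanov's theorem, the law of $W+\int h$ has relative entropy at most $r^2/2$ with respect to that of $W$. In particular, its stochastic convolution is continuous. By uniqueness for \eqref{eq:pol}, $\tilde X$ is the solution from $x'$ driven by $W+\int h$. The inequalities of Pinsker and of Bretagnolle and Huber then give
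\begin{equation}\label{eq:tv}
\sup_{E}\big|\Pb(\tilde X(t)\in E)-\Pb(X^n(t,x')\in E)\big|\le\min\Big(\frac r2,\ 1-\frac12e^{-r^2/2}\Big).
\end{equation}

\Step{1} Take $L=\lambda A\Pi$, where $\Pi$ projects on the modes with $0<a_k\le\lambda$. Since $\beta_n$ is increasing,
\[
\frac12\frac{\mathrm d}{\mathrm dt}|w|_{-1}^2\le-|w|_1^2+\lambda|(I-\Pi)w|_0^2\le-\omega|w|_{-1}^2
\]
for some $\omega>0$. So $|w(t)|_{-1}\le e^{-\omega t}|x-x'|_{-1}$, and we may take $r=2C_1|x-x'|_{-1}$ for a constant $C_1>0$. As $K_c$ is bounded, \eqref{eq:tv} is at most $\epsilon:=\min(C_1|x-x'|_{-1},1-\delta)$ for a fixed $\delta\in(0,1)$.

Let $\rho(x,x')=\min(1,4C_1|x-x'|_{-1})$, and let $\mathcal W$ be the associated Wasserstein distance. Choose $T$ with $e^{-\omega T}\le1/4$ and $4C_1e^{-\omega T}\,\mathrm{diam}\,K_c\le1/2$. We glue the pair $(X^n(T,x),\tilde X(T))$ to a maximal coupling for \eqref{eq:tv}, and let $n\to\infty$. This gives
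\[
\mathcal W\big(P_T(x,\cdot),P_T(x',\cdot)\big)\le\epsilon+(1-\epsilon)\,4C_1e^{-\omega T}|x-x'|_{-1}.
\]
The right-hand side is at most $\rho(x,x')/2$ if $\rho(x,x')<1$, and at most $1-\delta/2$ otherwise. So $P_T$ contracts $\mathcal W$ by the factor $1-\delta/2$. This proves uniqueness of $\nu_c$ and the first estimate.

\Step{2} Assume now that $|B^{-1}w|_0\le C|w|_1$. Fix $\tau>0$ and take $L(t)=2/(\tau-t)$ for $t<\tau$. By \eqref{eq:interp},
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac{e^{-\lambda^2t}|w|_{-1}^2}{(\tau-t)^4}\Big)+\frac{e^{-\lambda^2t}|w|_1^2}{(\tau-t)^4}\le0 .
\]
Hence $w(t)\to0$ as $t\to\tau$, and we may take $r=C\tau^{-1}e^{\lambda^2\tau/2}|x-x'|_{-1}$. Since $\tilde X(\tau)=X^n(\tau,x)$, \eqref{eq:tv} bounds the total variation distance between the laws of $X^n(\tau,x)$ and $X^n(\tau,x')$. This distance is lower semicontinuous under weak convergence, so
\[
|P_\tau\varphi(x)-P_\tau\varphi(x')|\le C\tau^{-1}e^{\lambda^2\tau/2}\|\varphi\|_\infty|x-x'|_{-1}.
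\]
Thus $(P_t)$ is strong Feller, and the second estimate follows from the first one applied to $P_1\varphi$.\EProof

\end{document}
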